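\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\perm}{perm}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}

\title{Classical Weights for Class C Network Models\\ with Arbitrary Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study class C network models on a finite directed graph, with random SU(2) matrices on the edges and a fixed $S$-matrix at each node. When all nodes are $2\to2$, the mean Green function and the mean conductance are known to be sums over classical trails. Cardy stated such formulae for real $N\to N$ nodes. We show that his weights are incorrect for almost every node with $N\ge4$, and we determine exactly the nodes for which they are valid. We give correct weights in closed form, for every $N$ and every $S$-matrix allowed by the symmetry, including spin-dependent ones. We also find all the ways of replacing a node by a weighted sum of permutations of its channels. For every $N$, a real node admits non-negative weights if and only if it decomposes into trees of $2\to2$ nodes. This obstruction does not extend to spin-dependent nodes: for $N=3$ an open set of them has strictly positive weights.
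\end{abstract}

\section{Introduction}

In a network model, of the kind introduced by Chalker and Coddington \cite{CC}, a quantum particle moves along the edges of a directed graph and is scattered at the nodes. Disorder enters through a random unitary matrix on each edge. In class C of Altland and Zirnbauer \cite{AZ}, which describes the spin quantum Hall effect \cite{Kag}, the wave function has two components and the edge matrices lie in SU(2). A node with $N$ incoming and $N$ outgoing edges may carry any matrix in the compact symplectic group $\Sp(2N)$.

Some disorder averages in this class are exactly classical. Gruzberg, Ludwig and Read \cite{GLR} used an $\mathfrak{sl}(2|1)$ supersymmetry to express the mean density of states and the mean conductance on the square lattice through percolation hulls. Beamond, Cardy and Chalker \cite{BCC} proved the corresponding result on any graph whose nodes all have $N=2$. The mapping has since been applied to further observables \cite{MEM}, to several edge channels \cite{Bon} and to random networks \cite{MGB}, in each case with $2\to2$ nodes.

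Nodes of higher degree were treated by Cardy \cite{C}, for $S$-matrices which are real and independent of spin. His Theorems 1 and 2 express the two averages as sums over trails, with a determinantal weight at each node. He showed that these weights are non-negative when the node is a tree of $2\to2$ nodes, gave arguments for the converse when $N=3$ and $4$, and left larger $N$ open. The converse is quoted without restriction on $N$ in the review \cite{Crev}.

The weights of \cite{C} turn out to be correct for $N\le3$, but not in general. In the Appendix we evaluate, by an elementary integral, the mean conductance of a graph with one $4\to4$ node. It is $19/16$, whereas Theorem 2 of \cite{C} gives $5/4$. The error lies in the proof of Proposition 1 of \cite{C}, where a boson-fermion singlet is replaced by one of its two terms. That term also has a triplet part, which in general contributes to the amplitude.

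In this paper we establish the mapping for all nodes. We give correct trail weights in closed form, without assuming that the $S$-matrices are real (Theorem 1). We show that every node is equivalent to a normalised real combination of permutations, and find all such combinations (Theorem 2). For real nodes we then determine when the weights of \cite{C} are valid (Theorem 3), and settle the positivity question for every $N$ (Theorem 4).

The reduction to three states on each edge is taken from \cite{GLR,C}, and their $\mathfrak{sl}(2|1)$ symmetry from \cite{GLR}. For two parallel channels, the averaged node is written in \cite{Bon} as a combination of the identity and a graded transposition. We extend this to all nodes by means of the Schur--Weyl duality of Sergeev and of Berele and Regev \cite{Ser,BR}, and we compute the matrix elements of the averaged node explicitly.

Section II defines the model and states the theorems. In Sec.~III we perform the quenched average in Fock space. In Sec.~IV we expand each node in permutations and prove Theorems 1 and 2. Section V concerns the probabilistic interpretation, and contains the proofs of Theorems 3 and 4.

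\section{Definition of the model and statement of results}

Let $\cG$ be a finite directed graph in which each node has the same number $N$ of incoming and outgoing edges. The number $N$ may depend on the node. Loops and multiple edges are allowed.

A \emph{quaternion} is a complex matrix $q=\left(\begin{smallmatrix}a&b\\-b^*&a^*\end{smallmatrix}\right)$. Its trace is real, and $\Tr q^\dagger q=2\det q$. The group $\Sp(2N)$ consists of the unitary matrices made of $N\times N$ quaternionic blocks. Each node $n$ carries a fixed $S=S_n\in\Sp(2N)$, whose block $S_{ij}$ is the amplitude from incoming channel $j$ to outgoing channel $i$. We call the node \emph{real} if every block is a real multiple of the identity, and then regard $S$ as an element of $\OO(N)$. This is the case considered in \cite{C}. For any matrix $M$ we write $M_{I,J}$ for the submatrix with rows $I$ and columns $J$. A bijection $\pi$ is identified with the matrix $\pi_{ij}=\delta_{i,\pi(j)}$.

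Together the $S_n$ form a block matrix $\mathbf S$ indexed by the edges. We record the wave function at the midpoints of the edges, and give each half of each edge an independent Haar-distributed SU(2) matrix. The evolution operator is thus $\cU=U'\mathbf SU''$, with $U'$ and $U''$ block diagonal. Averages over these matrices are denoted by an overline. The Green function is the $2\times2$ matrix
\[
G(e_2,e_1;z)=\langle e_2|(1-z\cU)^{-1}|e_1\rangle .
\]
An open graph is obtained by cutting some edges at their midpoints, so that each becomes an incoming and an outgoing lead. Let $Z$ be the diagonal matrix equal to $z$ on the uncut edges and $0$ on the cut ones. The transmission amplitude and the conductance between two leads are
\begin{equation}\label{t}
t(z)=\langle e_{\rm out}|\,\cU(1-Z\cU)^{-1}|e_{\rm in}\rangle,\qquad
g=\lim_{z\uparrow1}\Tr t(z)^\dagger t(z).
\end{equation}
For $0\le z<1$ the matrix $t(z)$ is a quaternion, of norm at most $1$ by unitarity. It is rational in $z$, so the limit exists, and by boundedness it commutes with the average.

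A \emph{trail} $\tau$ is a directed path which uses no edge twice, and $|\tau|$ is its number of edges. Suppose that $\tau$ passes $p\ge1$ times through the node $n$, going from channel $j_k$ to channel $i_k$ on the $k$th passage. Let $A=A_{n;\tau}$ be the $p\times p$ block matrix with $A_{kl}=S_{i_kj_l}$. For a real node, the weight given in \cite{C} is
\begin{equation}\label{OC}
\Omega_{\rm C}(A)=A_{11}A_{22}\cdots A_{pp}\,\det A .
\end{equation}

To define our weight, write $\Det A$ for the determinant of $A$ as a $2p\times2p$ complex matrix. It is real, and equals $(\det A)^2$ when $A$ is real. Let $\theta_{kl}$ be the operator on polynomials in the entries of $A$ which multiplies each monomial by its degree in the block $A_{kl}$. Equivalently, it rescales that block by a real number and differentiates at $1$. These operators commute, so the matrix $\theta=(\theta_{kl})$ has well-defined minors. Put
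\begin{equation}\label{Om}
\Omega(A)=\frac1{p!}\,[u^{p-1}]\;(1+u)^{p-2}\,\det\!\big(1+\tfrac12u\theta\big)\,\Det A ,
\end{equation}
where $[u^m]$ extracts the coefficient of $u^m$.

\begin{theorem}\label{T1}
Let the matrices $S_n\in\Sp(2N)$ be arbitrary, and let $W(\tau)=\prod_n\Omega(A_{n;\tau})$, the product being over the nodes visited by $\tau$. On a closed graph, $\overline{G(e_2,e_1;z)}=0$ for $e_1\ne e_2$, and
\begin{equation}\label{G}
\Tr\overline{G(e,e;z)}=
\begin{cases}
2-\sum_\tau W(\tau)\,z^{2|\tau|},&|z|<1,\\[2pt]
\sum_\tau W(\tau)\,z^{-2|\tau|},&|z|>1,
\end{cases}
\end{equation}
where $\tau$ runs over the closed trails rooted at $e$. On an open graph,
\begin{equation}\label{g}
\bar g=2\sum_\tau W(\tau),
\end{equation}
where $\tau$ runs over the trails from $e_{\rm in}$ to $e_{\rm out}$.
\end{theorem}

Let us compare (\ref{Om}) with (\ref{OC}) for real $A$. Write $A_\sigma=\prod_jA_{\sigma(j)j}$. On the monomial $A_\sigma A_{\sigma'}$ of $(\det A)^2$, the matrix $\theta$ acts as $\sigma+\sigma'$. For $p\le2$ this gives $\Omega=\Omega_{\rm C}$. For $p=3$, formula (\ref{Om}) multiplies the monomial by the following factor, where $s\ne s'$ are transpositions and $c$ is a 3-cycle:
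\[
\begin{array}{c|cccccc}
\{\sigma,\sigma'\}&\{1,1\}&\{1,s\}&\{1,c\}&\{c,c^{-1}\}&\{s,s'\}&\text{otherwise}\\\hline
\text{factor}&1&1/2&3/8&-1/8&1/8&0
\end{array}
\]
Let $\xi_1,\xi_2,\xi_3$ be the products $A_\sigma$ with $\sigma$ even, and $\eta_1,\eta_2,\eta_3$ those with $\sigma$ odd. Then
\begin{equation}\label{three}
\Omega(A)=\Omega_{\rm C}(A)-\tfrac14\Delta(A),\qquad
\Delta(A)=\sum_{k<l}(\xi_k\xi_l-\eta_k\eta_l).
\end{equation}
The polynomial $\Delta$ is homogeneous of degree two in each row and each column, and changes sign when two rows or two columns are exchanged.

Next we ask how a node can be replaced by a weighted choice of a permutation $\pi\in\Sym_N$, which connects each incoming channel $j$ to the outgoing channel $\pi(j)$. Call a real function $w$ on $\Sym_N$ a \emph{weighting} of $S$ if
\[
\bar g=2\sum_{\pi\text{ connects }e_{\rm in}\text{ to }e_{\rm out}}w(\pi)
\]
for every open graph whose only node is $S$, and every pair of leads. The \emph{marginal} of $w$ on a bijection $\sigma:J\to I$ between sets of channels is
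\[
w_{I,J}(\sigma)=\sum_{\pi:\ \pi|_J=\sigma}w(\pi).
\]
A choice of a permutation $\pi_n$ at every node is a \emph{decomposition} of $\cG$. It splits a closed graph into loops.

For a partition $\mu$ of $N$, let $\chi_\mu$ and $d_\mu$ be the character and dimension of the corresponding irreducible representation of $\Sym_N$. Let $o(\sigma)$ be the number of cycles of $\sigma$ of odd length. Define
\[
m_\mu=\frac1{N!}\sum_{\sigma\in\Sym_N}\chi_\mu(\sigma)\,3^{o(\sigma)},\qquad
a(M)=\det\!\big(1+\tfrac12\theta\big)\sum_{K\subseteq\{1,\dots,N\}}\Det M_{K,K},
\]
where $\theta$ now refers to the blocks of $M$. We shall see that $m_\mu>0$ when $\mu_3\le1$. Put
\begin{equation}\label{wS}
w_S(\pi)=\frac1{N!^2}\sum_{\mu:\ \mu_3\le1}\frac{d_\mu^2}{m_\mu}\sum_{\sigma\in\Sym_N}\chi_\mu(\pi^{-1}\sigma)\,a(\sigma^{-1}S).
\end{equation}

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(a)] The weightings of $S\in\Sp(2N)$ are exactly the functions $w_S+h$, where $h$ is a real function in the span of the matrix elements of the representations with $\mu_3\ge2$. In particular a weighting always exists, and it is unique if and only if $N\le5$.
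\item[(b)] Every weighting sums to $1$. For $p\le3$, its marginal on $j_1\mapsto i_1,\dots,j_p\mapsto i_p$ equals $\Omega(A)$, where $A_{kl}=S_{i_kj_l}$.
\item[(c)] Choose any weighting $w_n$ at each node. Then Theorem \ref{T1} remains true with each $\Omega(A_{n;\tau})$ replaced by the corresponding marginal of $w_n$. Moreover, on a closed graph, for $X={\rm diag}(x_e)$ and $Y={\rm diag}(y_e)$ with all $|x_e|<1$,
\begin{equation}\label{master}
\overline{\left(\frac{\det(1-Y\cU)}{\det(1-X\cU)}\right)}
=\sum_{(\pi_n)}\ \prod_nw_n(\pi_n)\prod_{\text{loops }\ell}\big(1-x_\ell y_\ell+y_\ell^2\big),
\end{equation}
where $x_\ell=\prod_{e\in\ell}x_e$ and $y_\ell=\prod_{e\in\ell}y_e$.
\end{enumerate}
\end{theorem}

For the last two theorems we need to assemble nodes from smaller ones. The \emph{join} of $S'\in\OO(N')$ and $S''\in\OO(N'')$ feeds one output of $S'$ into one input of $S''$:
\begin{equation}\label{join}
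S=(1_{N'-1}\oplus S'')(S'\oplus1_{N''-1})\in\OO(N'+N''-1).
\end{equation}
A matrix is a \emph{forest} of given nodes if it is obtained from them by joins, direct sums and relabellings of the channels. It is \emph{completely reducible} if it is a forest of nodes with $N\le2$. This is the tree structure used in Sec.~V of \cite{C}.

A \emph{Cauchy node} is an orthogonal matrix with no zero entries for which the matrix $(1/S_{ij})$ has rank at most two. Such matrices were studied by Landsberg \cite{L}.

By Jacobi's identity for complementary minors, the weights (\ref{OC}) are the marginals of
\begin{equation}\label{wC}
w_{\rm C}(\pi)=\det S\,\sgn\pi\,\prod_jS_{\pi(j)j}.
\end{equation}
So the conductance formula of \cite{C} holds on all graphs with the single node $S$ exactly when $w_{\rm C}$ is a weighting. By Theorem \ref{T2}(c), both formulae of \cite{C} hold on any graph made of such nodes.

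\begin{theorem}\label{T3}
Let $S\in\OO(N)$. Then $w_{\rm C}$ is a weighting of $S$ if and only if $S$ is a forest of Cauchy nodes. This holds for every $S$ when $N\le3$, and only on a set of Haar measure zero when $N\ge4$.
\end{theorem}

\begin{theorem}\label{T4}
For every $N$, a real node $S\in\OO(N)$ has a non-negative weighting if and only if it is completely reducible. On the other hand, the weighting is strictly positive on a non-empty open subset of $\Sp(6)$.
\end{theorem}

\section{Fock space representation}

For each channel $e$, introduce commuting variables $b_{e1},b_{e2}$ and anticommuting variables $f_{e1},f_{e2}$. The Fock space is the algebra of polynomials in these. We use the inner product in which $1$ is a unit vector and differentiation is adjoint to multiplication. Let $\Gamma(M,M')$ be the algebra homomorphism
\[
b_\gamma\mapsto\sum_\alpha M_{\alpha\gamma}b_\alpha,\qquad
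f_\gamma\mapsto\sum_\alpha M'_{\alpha\gamma}f_\alpha,
\]
where $\alpha$ and $\gamma$ label both channel and spin. Write $\Gamma(M)=\Gamma(M,M)$. The map $\Gamma$ is multiplicative, and $\Gamma(M)$ is unitary when $M$ is. With $\Str$ denoting the trace weighted by fermion parity, the generating functions for symmetric and exterior powers give
\begin{equation}\label{str}
\Str\Gamma(M,M')=\frac{\det(1-M')}{\det(1-M)} .
\end{equation}
The sum over degrees converges uniformly for $\|M\|\le r<1$ and bounded $M'$. This representation of ratios of determinants is standard; see for example \cite{HPZ}.

\subsection*{Quenched average}

Averaging over an independent SU(2) rotation in each channel gives the orthogonal projection $P$ onto the states which are singlets in every channel.

\begin{lemma}[\cite{GLR,C}]\label{singlets}
The singlets of one channel form a space $V\simeq\mathbb C^{2|1}$, with orthonormal basis
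\[
1,\qquad\phi=f_1f_2,\qquad\psi=(b_1f_2-b_2f_1)/\sqrt2 .
\]
\end{lemma}

\begin{proof}
The states of $m$ bosons have spin $m/2$. The fermionic states are two singlets and one doublet. A singlet therefore contains either no bosons, or one boson and one fermion.
\end{proof}

For a matrix $M$ on $N$ channels, let $T(M)=P\,\Gamma(M)P$, acting on $V^{\otimes N}$. Then $T(M\oplus M')=T(M)\otimes T(M')$. For a permutation $\pi$, the operator $\Gamma(\pi)$ commutes with $P$. Hence $T(\pi M)=T(\pi)T(M)$ and $T(M\pi)=T(M)T(\pi)$, and $T(\pi)$ is the graded permutation of the tensor factors. Averaging (\ref{str}) gives
\begin{equation}\label{avg}
\overline{\left(\frac{\det(1-Y\cU)}{\det(1-X\cU)}\right)}=\Str\Big[\Big(\bigotimes_eD_e\Big)\,T(\mathbf S)\Big],
\end{equation}
where $D_e$ multiplies $1,\phi,\psi$ by $1,\,y_e^2,\,x_ey_e$ respectively.

\subsection*{Matrix elements}

An orthonormal basis of $V^{\otimes N}$ is given by
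\[
|J,J'\rangle=\prod_{j\in J'}\psi_j\prod_{j\in J\setminus J'}\phi_j,\qquad J'\subseteq J\subseteq\{1,\dots,N\},
\]
with the factors $\psi_j$ in increasing order.

\begin{lemma}\label{elements}
The matrix element $\langle I,I'|T(S)|J,J'\rangle$ vanishes unless $|I|=|J|$ and $|I'|=|J'|$. In that case
\begin{equation}\label{me}
\langle I,I'|T(S)|J,J'\rangle=\det\!\big(\tfrac12\theta_{I',J'}\big)\,\Det S_{I,J},
\end{equation}
where $\theta_{ij}$ refers to the block $S_{ij}$.
\end{lemma}

\begin{proof}
The first statement is conservation of the numbers of bosons and of fermions. Let $A=S_{I,J}$, $I'=\{i_1<\dots<i_k\}$ and $J'=\{j_1<\dots<j_k\}$. Write $\partial_\gamma=\partial/\partial f_\gamma$. Since $\sum_ab_{ja}\partial_{ja}\phi_j=\sqrt2\,\psi_j$, we have
\[
|J,J'\rangle=2^{-k/2}\sum_{\gamma_1,\dots,\gamma_k}b_{\gamma_1}\cdots b_{\gamma_k}\;\partial_{\gamma_1}\cdots\partial_{\gamma_k}\prod_{j\in J}\phi_j ,
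\]
where $\gamma_r$ runs over the two spin components of channel $j_r$. Expand $|I,I'\rangle$ in the same way, with indices $\alpha_r$.

For fixed indices, the matrix element of $\Gamma(S)$ factorises. The bosonic factor is $\sum_{\lambda\in\Sym_k}\prod_rA_{\alpha_{\lambda(r)}\gamma_r}$. The fermionic factor is the signed minor of the complex matrix $A$ with the rows $\alpha_r$ and columns $\gamma_r$ deleted. For each $\lambda$ this equals
\[
\prod_r\frac{\partial}{\partial A_{\alpha_r\gamma_r}}\Det A
=\sgn\lambda\,\prod_r\frac{\partial}{\partial A_{\alpha_{\lambda(r)}\gamma_r}}\Det A .
\]
Multiplying the factors and summing over the spin components gives
$2^{-k}\sum_\lambda\sgn\lambda\prod_r\theta_{i_{\lambda(r)}j_r}\Det A$, which is (\ref{me}).
\end{proof}

In particular the matrix of $T(S)$ is real, and $\Tr T(S)=a(S)$.

\section{Decomposition of the nodes}

We use the following form of Schur--Weyl duality \cite{Ser,BR}; see also Sec.~3 of \cite{CW}. On $(\mathbb C^{m|n})^{\otimes N}$, every even operator which commutes with $\mathfrak{gl}(m|n)$ is a linear combination of graded permutations of the factors. The irreducible representation $\mu$ of $\Sym_N$ occurs in this space if and only if $\mu_{m+1}\le n$.

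\begin{proposition}\label{P1}
For $S\in\Sp(2N)$, the real solutions $w$ of
\begin{equation}\label{dec}
T(S)=\sum_{\pi\in\Sym_N}w(\pi)\,T(\pi)
\end{equation}
are exactly the functions $w_S+h$ described in Theorem \ref{T2}(a).
\end{proposition}

\begin{proof}
Let $Q=\sum_\gamma b_\gamma\partial_\gamma$, and let $R$ be left multiplication by $\sum_j(b_{j1}f_{j2}-b_{j2}f_{j1})$. The operator $\Gamma(S)$ commutes with $Q$, because it acts in the same way on bosons and fermions. It commutes with $R$, because $S$ preserves the symplectic form. Being unitary, it also commutes with $Q^\dagger$ and $R^\dagger$. The same applies to the SU(2) rotations of the channels, and hence to $P$. So $T(S)$ commutes with all four operators.

Each of the four is a sum of odd operators acting on single channels. On $V$, the operator $Q$ sends $\phi$ to $\sqrt2\psi$, the operator $R$ sends $1$ to $\sqrt2\psi$, and each kills the other two basis vectors. With their adjoints they are thus multiples of the four odd matrix units, which generate $\mathfrak{sl}(2|1)$. The identity of $V$ completes this to $\mathfrak{gl}(2|1)$, and acts on $V^{\otimes N}$ as a scalar. By the duality, (\ref{dec}) has a solution. All the matrices involved are real, so it has a real solution.

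A cycle of length $L$ contributes a factor $2+(-1)^{L-1}$ to $\Tr T(\sigma)$. Hence $\Tr T(\sigma)=3^{o(\sigma)}$, and $m_\mu$ is the multiplicity of $\mu$ in $V^{\otimes N}$. It is positive exactly when $\mu_3\le1$. Let $r_\mu$ be the representation $\mu$, and put $\hat w_\mu=\sum_\pi w(\pi)r_\mu(\pi)$. Then (\ref{dec}) fixes $\hat w_\mu$ for $\mu_3\le1$, and imposes nothing on the other $\hat w_\mu$. It also gives
\[
a(\sigma^{-1}S)=\Tr\big[T(\sigma)^{-1}T(S)\big]=\sum_\mu m_\mu\Tr\big[r_\mu(\sigma^{-1})\hat w_\mu\big].
\]
By Schur orthogonality, the right side of (\ref{wS}) therefore equals
\[
\frac1{N!}\sum_{\mu_3\le1}d_\mu\Tr\big[r_\mu(\pi^{-1})\hat w_\mu\big].
\]
By Fourier inversion this is the solution with $\hat w_\mu=0$ for all $\mu_3\ge2$.
\end{proof}

The matrix element of $T(\pi)$ is $\det\pi_{I',J'}$ if $\pi(J)=I$, and zero otherwise. By Lemma \ref{elements}, equation (\ref{dec}) is thus equivalent to
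\begin{equation}\label{star}
\sum_{\sigma:J\to I}w_{I,J}(\sigma)\,\det\sigma_{I',J'}=\det\!\big(\tfrac12\theta_{I',J'}\big)\,\Det S_{I,J}
\end{equation}
for all $I'\subseteq I$ and $J'\subseteq J$ of matching sizes. The case $I=J=\emptyset$ says that $\sum_\pi w(\pi)=1$.

We next identify the part of a marginal which (\ref{star}) determines. For $0\le k\le p-1$, let $\chi_k$ be the character of the hook representation $(p-k,1^k)$ of $\Sym_p$. This is the $k$th exterior power of the standard representation, and has dimension $\binom{p-1}k$. Thus
\begin{equation}\label{hook}
\det(1+u\sigma)=(1+u)\sum_ku^k\chi_k(\sigma).
\end{equation}
For a function $\nu$ on $\Sym_p$, let $H\nu$ be its projection onto the span of the matrix elements of the hook representations. Since $H$ commutes with left and right translations, it also acts on functions of bijections $J\to I$ between sets of size $p$.

\begin{lemma}\label{hooks}
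For a function $\nu$ of bijections $\sigma:J\to I$, with $|I|=|J|=p\ge1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $H\nu=0$;
\item[(ii)] $\sum_\sigma\nu(\sigma)\det\sigma_{I',J'}=0$ for all $I',J'$ of equal size;
\item[(iii)] for every bijection $\rho:I\to J$, the sum of $\nu(\sigma)$ over those $\sigma$ for which $\rho\sigma$ is a $p$-cycle is zero.
\end{enumerate}
If $w$ solves (\ref{dec}) and $\sigma(j_k)=i_k$ for $1\le k\le p$, then $(Hw_{I,J})(\sigma)=\Omega(A)$, where $A_{kl}=S_{i_kj_l}$.
\end{lemma}

\begin{proof}
The minors of $\sigma$ are the matrix elements of the exterior algebra of the permutation representation. Its irreducible constituents are exactly the hooks, so (i) and (ii) are equivalent.

Each cycle of $\sigma$, of length $L$, contributes $1-(-u)^L$ to the left side of (\ref{hook}). Dividing by $1+u$ and setting $u=-1$ shows that the indicator function of the $p$-cycles is $p^{-1}\sum_k(-1)^k\chi_k$. Its translates span the matrix elements of the hooks, so (i) and (iii) are equivalent.

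For the last statement, enumerate $I$ and $J$ as $(i_k)$ and $(j_k)$, so that $\sigma$ becomes the identity. Such a reordering preserves (\ref{star}). With $\nu=w_{I,J}$, Fourier inversion and (\ref{hook}) give
\[
(H\nu)(1)=\frac1{p!}\sum_k\binom{p-1}k\sum_{\lambda\in\Sym_p}\nu(\lambda)\chi_k(\lambda)
=\frac1{p!}[u^{p-1}](1+u)^{p-2}\sum_{\lambda\in\Sym_p}\nu(\lambda)\det(1+u\lambda).
\]
Expanding in principal minors and using (\ref{star}), the last sum is $\det(1+\frac12u\theta)\Det A$.
\end{proof}

\subsection*{Proof of Theorems 1 and 2}

Choose at each node a real solution $w_n$ of (\ref{dec}). The matrix $\mathbf S$ is a permutation matrix times $\bigoplus_nS_n$. Hence $T(\mathbf S)$ is the sum, over decompositions, of $\prod_nw_n(\pi_n)$ times the graded permutation of edges whose cycles are the loops. Insert this in (\ref{avg}). A basis state contributes only if it is constant along each loop. On a loop of length $L$, the states $1$ and $\phi$ give $1$ and $y_\ell^2$, and the state $\psi$ gives $(-1)^L(-1)^{L-1}x_\ell y_\ell$. This proves (\ref{master}) for these $w_n$.

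\medskip\noindent\emph{The Green function.}
Apply $-y_e\,\partial/\partial y_e$ to (\ref{master}) at $X=Y=z$, with $|z|<1$. The left side becomes $\Tr\overline{G(e,e;z)}-2$. On the right, the loop $\tau$ through $e$ gives $-z^{2|\tau|}$, and every other loop gives $1$. The total weight of the decompositions containing $\tau$ is the product of the marginals at the nodes which it visits. This is the first line of (\ref{G}), with marginals in place of $\Omega$.

The second line follows from $(1-z\cU)^{-1}=1-(1-z^{-1}\cU^\dagger)^{-1}$, since the diagonal blocks of $\cU^m$ are quaternions and so have the same traces as their adjoints. For $e_1\ne e_2$, changing the signs of both matrices on $e_2$ preserves the measure and reverses the sign of $G(e_2,e_1;z)$. Its mean is therefore zero.

\medskip\noindent\emph{The conductance.}
An open graph does not depend on how its leads were paired before cutting. We may thus suppose that $e_{\rm in}$ and $e_{\rm out}$ are the two halves of one edge $e$. Take $X=Z$ with $0\le z<1$, and let $Y$ agree with $Z$ except that $y_e=y$. The ratio in (\ref{master}) is then the $2\times2$ determinant $\det(1-y\,t(z))$. Its coefficient of $y^2$ is $\det t(z)=\frac12\Tr t(z)^\dagger t(z)$.

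On the right, the loop $\ell$ through $e$ gives $1+y^2z^{2(|\ell|-1)}$ if it avoids the other cut edges, and $1$ otherwise. All other loops give $1$. Comparing coefficients and letting $z\uparrow1$ proves (\ref{g}), again with marginals in place of $\Omega$. In particular, every real solution of (\ref{dec}) is a weighting.

\medskip\noindent\emph{The local weights.}
Consider the trails in either sum which have a given edge set $K$, closing open trails through $e$. At the node $n$, let $J_n$ and $I_n$ be the incoming and outgoing edges in $K$. These trails correspond to the families of bijections $\sigma_n:J_n\to I_n$ which together form a single cycle on $K$.

Fix the bijections at all visited nodes except $n$. The remaining condition on $\sigma_n$ is either impossible, or says that $\rho\sigma_n$ is a single cycle, where $\rho:I_n\to J_n$ is the map of first return to $n$. By Lemma \ref{hooks}, applied to $\nu-H\nu$, the sum is unchanged when the marginal $\nu$ at $n$ is replaced by $H\nu$. Doing this at each node in turn replaces every marginal by $\Omega$. This proves Theorem \ref{T1}.

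For $p\le3$ every partition of $p$ is a hook, so $H$ is the identity and the marginal itself equals $\Omega$.

\medskip\noindent\emph{Uniqueness.}
To complete Theorem \ref{T2}, we must show that every weighting $w$ solves (\ref{dec}). Put $h=w-w_S$. For a bijection $\rho$ from a non-empty set $I$ of outputs to a set of inputs, let $c(I,\rho)$ be the sum of $h_{I,\rho(I)}(\sigma)$ over those $\sigma$ for which $\rho\sigma$ is a single cycle.

Choose $i_0\in I$. Feed each output $i\in I\setminus\{i_0\}$ into the input $\rho(i)$, and leave all other channels as leads. Both $w$ and $w_S$ give the correct conductance from $\rho(i_0)$ to $i_0$. Sorting the paths according to the set $I_1$ of outputs which they use, we find
\[
\sum_{i_0\in I_1\subseteq I}c(I_1,\rho|_{I_1})=0 .
\]
By induction on $|I|$, every $c(I,\rho)$ vanishes. Lemma \ref{hooks} now shows that $w$ satisfies (\ref{star}) for all non-empty $I,J$. Summing the equations with $I=\{i\}$, $J=\{1\}$ and $I'=J'=\emptyset$ over $i$ gives $\sum_\pi w(\pi)=1$, which is the remaining case. \qed

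\section{Probabilistic interpretation}

\subsection*{Normalisation}

The marginals of a weighting are consistent: summing a marginal on $p$ passages over the last exit gives the marginal on the first $p-1$. If the weightings are non-negative, the ratios of successive marginals are therefore the transition probabilities of a history-dependent random walk, of the kind considered in \cite{BCC,C}. For $p\ge4$ the marginals must be used for this purpose, since $\Omega$ retains only their hook part.

Edges with $2m$ components and Haar-distributed matrices in $\Sp(2m)$ are also covered. Such an edge is a bundle of $m$ edges passing through an extra node with a Haar-distributed $S$. By (\ref{wS}), $w_{\pi S}(\pi\pi')=w_S(\pi')$, so the mean of $w_S$ is the constant $1/m!$. This recovers the uniform permutations found in \cite{BCC}, and allows arbitrary $S$-matrices at the other nodes.

\subsection*{Forests}

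Theorems \ref{T3} and \ref{T4} rest on the same three lemmas.

\begin{lemma}\label{glue}
If real nodes all have non-negative weightings, then so does any forest of them. If $w_{\rm C}$ is a weighting for each of them, it is a weighting for the forest.
\end{lemma}

\begin{proof}
Relabellings and direct sums are immediate from (\ref{dec}), so consider the join (\ref{join}). Let $v$ be a singlet in every channel. Since $S'$ is real, $\Gamma(S'\oplus1)v$ is invariant under a simultaneous SU(2) rotation of the first $N'$ channels. It is still a singlet in each later channel. After projection onto singlets in the first $N'-1$ channels, it is therefore a singlet in channel $N'$ as well. These projections commute with $\Gamma(1\oplus S'')$, so
\[
T(S)=T(1\oplus S'')\,T(S'\oplus1).
\]
The convolution of weightings of $S''$ and $S'$ is thus a weighting of $S$. This proves the first statement.

A permutation which sends the inputs $j>N'$ to outputs $i\ge N'$ factorises uniquely as $(1\oplus\pi'')(\pi'\oplus1)$. Each of the three factors in (\ref{wC}) is multiplicative under this factorisation. On all other permutations both $w_{\rm C}$ and the convolution vanish. This proves the second statement.
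\end{proof}

The \emph{support graph} of $S$ is the bipartite graph on its rows and columns in which $i$ and $j$ are adjacent when $S_{ij}\ne0$.

\begin{lemma}\label{cycles}
Suppose that $S\in\OO(N)$ has a weighting $w$ which vanishes whenever $\prod_jS_{\pi(j)j}=0$. Then its support graph has no induced cycle of length six or more.
\end{lemma}

\begin{proof}
Suppose that the rows $I$ and columns $J$ induce such a cycle. It has exactly two perfect matchings, and $w_{I,J}$ is supported on these. Also $\det S_{I,J}=\kappa+\kappa'$, where $\kappa,\kappa'\ne0$ are the terms belonging to the two matchings.

Let $(i,j)$ and $(i',j')$ be the first and fourth edges of the cycle. They are disjoint and belong to different matchings. The pairs $(i,j')$ and $(i',j)$ are not both edges, since the induced graph contains no 4-cycle. Take $I'=\{i,i'\}$ and $J'=\{j,j'\}$ in (\ref{star}). Neither matching maps $J'$ onto $I'$, so the left side is zero. The right side is
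\[
\pm\tfrac14\,\theta_{ij}\theta_{i'j'}(\kappa+\kappa')^2=\pm\tfrac12\kappa\kappa'\ne0,
\]
a contradiction.
\end{proof}

By a \emph{rescaled submatrix} we mean a submatrix whose rows and columns have been multiplied by non-zero constants.

\begin{lemma}\label{structure}
Let $S\in\OO(N)$. Suppose that $\Delta(A)=0$ for every $3\times3$ submatrix $A$ with a zero entry, and that the support graph has no induced cycle of length six or more. Then $S$ is a forest of orthogonal matrices without zero entries, each of which is a rescaled submatrix of $S$.
\end{lemma}

\begin{proof}
Both hypotheses pass to rescaled submatrices, so we may use induction on $N$. If $S$ has no zero entry there is nothing to prove. Otherwise choose a row $r$ whose support $C$ has size $m<N$. Let $v(i)\in\mathbb R^C$ be the restriction of row $i$ to $C$. Let $\mathcal B$ be the support graph with the row $r$ and the columns in $C$ deleted.

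We claim that $v(i)$ and $v(i')$ are linearly dependent whenever $i$ and $i'$ lie in the same component of $\mathcal B$. If not, take a shortest path in $\mathcal B$ among all those joining two rows $i,i'$ with independent restrictions. This path is induced. Every interior row has $v=0$, since otherwise one of the two subpaths would be a shorter example.

Suppose first that the path is $i,c,i'$. Then $S_{rc}=0$. For a $3\times3$ matrix with $A_{11}=0$,
\[
\Delta(A)=-A_{12}A_{13}A_{21}A_{31}\,(A_{22}A_{33}-A_{23}A_{32}).
\]
Apply this to the rows $r,i,i'$ and the columns $c,c_1,c_2$, for any distinct $c_1,c_2\in C$. The four factors in front are non-zero, so every $2\times2$ minor formed from $v(i)$ and $v(i')$ vanishes. This contradicts their independence.

The path therefore has length at least four. If $i$ and $i'$ have a common neighbour in $C$, adding it closes the path into an induced cycle of length at least six. If they have none, choose a neighbour in $C$ of each. Adding these two columns and the row $r$ gives an induced cycle of length at least eight. Both cases are excluded, and the claim follows.

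For each component $K$ of $\mathcal B$ on which $v$ is not identically zero, we can now write $v(i)=u_iv_K$ for its rows $i$, with $v_K$ a unit vector. Rows in different components share no column outside $C$, and row $r$ vanishes outside $C$. Orthogonality of the rows of $S$ thus shows that $v(r)$ and the $v_K$ are orthonormal. They span $\mathbb R^C$, because the columns in $C$ are independent. So there are $m-1$ such components, and these vectors are the rows of a matrix $S_0\in\OO(m)$.

For every component $K$, let $S_K$ be the submatrix on the rows and columns of $K$, with the extra column $(u_i)$ appended if $v$ is not identically zero on $K$. Each $S_K$ has orthonormal rows, and so has at least as many columns as rows. Altogether they have $N-1$ rows and $(N-m)+(m-1)$ columns. Hence each is square and orthogonal.

The matrix $S$ is obtained by feeding the output $v_K$ of $S_0$ into the extra input of $S_K$, for each of the $m-1$ components, and taking the direct sum with the remaining $S_K$. Choosing a row with $u_i\ne0$ in each of these components shows that $S_0$ is a rescaled submatrix of $S$. Choosing a column on which $v_K$ is non-zero shows the same for $S_K$. All these matrices are smaller than $S$, so the induction applies.
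\end{proof}

\subsection*{Validity of the determinantal weights}

We now prove Theorem \ref{T3}. Suppose that $w_{\rm C}$ is a weighting. By Theorem \ref{T2}(b) and (\ref{three}), $\Delta$ vanishes on every $3\times3$ submatrix. By Lemmas \ref{cycles} and \ref{structure}, $S$ is a forest of nodes without zero entries which have the same property. For a $3\times3$ matrix without zero entries, $\xi_1\xi_2\xi_3=\eta_1\eta_2\eta_3=\prod_{i,j}A_{ij}$, and so
\[
\Delta(A)=\Big(\prod_{i,j}A_{ij}\Big)\det(1/A_{ij}).
\]
These nodes are therefore Cauchy nodes.

For the converse, by Lemma \ref{glue} it suffices to treat a single Cauchy node. The rank condition lets us write $1/S_{ij}=\det(p_i,q_j)$ with non-zero $p_i,q_j\in\mathbb R^2$. After a rotation all these vectors have non-zero first coordinates, which gives
\[
S_{ij}=\frac{\alpha_i\beta_j}{s_i-t_j}.
\]
Since $S$ is invertible, the $s_i$ are distinct, and so are the $t_j$. Let $A=S_{I,J}$. By Cauchy's determinant formula $A$ is invertible, and $\tilde A=(A^{-1})^T$ is obtained from $A$ by rescaling rows and columns. Put $B_{ij}=A_{ij}\tilde A_{ij}$.

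Borchardt's identity \cite{Bor} states that $\perm M\,\det M=\det(M_{ij}^2)$ for a matrix $M_{ij}=1/(s_i-t_j)$. It is unaffected by rescaling. Jacobi's identity followed by Borchardt's gives
\[
\det(\theta_{I',J'})\det A=\det A\;\perm A_{I',J'}\,\det\tilde A_{I',J'}=\det A\,\det B_{I',J'}
\]
for all $I',J'$. By the Leibniz rule, $\det(\theta_{I',J'})$ acting on a product expands in complementary minors, in the same way as the determinant of a sum of two matrices. Hence
\[
\det\!\big(\tfrac12\theta_{I',J'}\big)(\det A)^2=(\det A)^2\det\!\big(\tfrac12(B+B)_{I',J'}\big)=\det A\cdot\det(\theta_{I',J'})\det A .
\]
The marginals of $w_{\rm C}$ are $\sgn\sigma\,A_\sigma\det A$, and $\theta$ acts on $A_\sigma$ as the matrix $\sigma$. The last expression is therefore the left side of (\ref{star}) for $w_{\rm C}$, which is thus a weighting.

Every node with $N\le2$ is a forest of Cauchy nodes. If $S\in\OO(3)$ has no zero entry, orthogonality of the columns gives $\sum_iS_{i1}S_{i2}S_{i3}/S_{ij}=0$ for each $j$, so $S$ is a Cauchy node. Equation (\ref{dec}) for $w_{\rm C}$ extends to all of $\OO(3)$ by continuity.

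For $N\ge4$, the value of $\Delta$ on the rows $2,3,4$ and columns $1,2,3$ is a real-analytic function on $\OO(N)$. It is non-zero at the direct sum of the node in the Appendix with $1_{N-4}$. Changing the sign of a row gives such a point in the other component of $\OO(N)$. Its zero set therefore has measure zero. \qed

\subsection*{Positivity of the weights}

We turn to Theorem \ref{T4}. A real node with $N\le2$ has the weighting $w(\pi)=S_{\pi(1)1}^2$. By Lemma \ref{glue}, every completely reducible node has a non-negative weighting, as was observed in \cite{C}.

Conversely, let $w\ge0$ be a weighting of $S\in\OO(N)$. Its marginal on $j\mapsto i$ is $S_{ij}^2$, so Lemma \ref{cycles} applies. Let $A$ be any $3\times3$ submatrix, and put $d=\det A$. By Theorem \ref{T2}(b) and (\ref{three}), the six marginals on $A$ give
\begin{equation}\label{ineq}
\xi_kd-\tfrac14\Delta\ge0,\qquad-\eta_ld+\tfrac14\Delta\ge0\qquad(k,l=1,2,3).
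\end{equation}
If $A$ has a zero entry, then one $\xi_k$ and one $\eta_l$ vanish, and so $\Delta=0$. Thus Lemma \ref{structure} applies.

Now suppose that $A$ has no zero entry. We show that $d=0$. An even and an odd element of $\Sym_3$ agree in exactly one place. Non-negativity of the two marginals on the complementary $2\times2$ submatrix gives
\[
\xi_k(\xi_k-\eta_l)\ge0,\qquad\eta_l(\eta_l-\xi_k)\ge0 .
\]
Hence $\xi_k=\eta_l$ whenever they have the same sign. Since $\xi_1\xi_2\xi_3=\eta_1\eta_2\eta_3\ne0$, some pair does have the same sign, say $\xi_1=\eta_1$. Then $\xi_2\xi_3=\eta_2\eta_3$, and
\[
\Delta=\xi_1(\xi_2+\xi_3-\eta_2-\eta_3)=\xi_1d .
\]
The inequalities (\ref{ineq}) with $k=l=1$ become $\pm\frac34\xi_1d\ge0$, so $d=0$.

The nodes supplied by Lemma \ref{structure} therefore have all their $3\times3$ minors equal to zero. They are invertible, so they have size at most two. Thus $S$ is completely reducible.

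For the second assertion, let $\omega={\rm diag}(e^{2\pi i/3},e^{-2\pi i/3})\in{\rm SU}(2)$, and consider the Fourier node
\[
F_{jk}=\omega^{jk}/\sqrt3,\qquad j,k\in\mathbb Z/3 .
\]
Multiplying column $k$ by $\omega^k$ permutes the rows cyclically. Conjugating every block by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ inverts $\omega$, and so exchanges two rows. Both operations are SU(2) rotations of the channels, and leave $T(F)$ unchanged. Hence $T(\pi)T(F)=T(F)$ for all $\pi\in\Sym_3$. The weighting is unique, so it is the constant $1/6$. Since $w_S$ is continuous in $S$, it is strictly positive on a neighbourhood of $F$ in $\Sp(6)$. \qed

\medskip
The corrected weights are essential in Theorem \ref{T4}, already for $N=4$. The orthogonal matrix
\[
\frac1{\sqrt3}\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}
\]
has nine non-zero terms in its determinant, each equal to $1/9$, so $w_{\rm C}\ge0$. Its support graph contains an induced hexagon. By Lemma \ref{cycles} it has no non-negative weighting, and so it is not completely reducible.

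For spin-dependent nodes of any degree, Theorem \ref{T2}(a) reduces the existence of non-negative weights to an explicit finite system of linear inequalities. We do not have a structural description of the nodes which satisfy it.

\appendix
\section*{Appendix: Direct evaluation for a $4\to4$ node}

Let $S_{ij}=\frac12-\delta_{ij}$, with $1\le i,j\le4$. Feed output 2 into input 2 and output 3 into input 3, through independent Haar matrices $U_2$ and $U_3$. We compute the mean conductance from input 1 to output 4 without using any of the results above. The matrices on the leads do not affect $g$.

Let $a_j$ be the incoming amplitudes, with $a_1=1$ and $a_4=0$, and put $t=\frac12\sum_ja_j$. The amplitude at output $i$ is $t-a_i$, so $t$ is the transmission amplitude. For $k=2,3$ we have $a_k=U_k(t-a_k)$. Thus $a_k=\frac12(1-q_k)t$, where $q_k=(1+U_k)^{-1}(1-U_k)$ is a purely imaginary quaternion, which we regard as a vector in $\mathbb R^3$. It follows that
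\[
t=\big(1+\tfrac12(q_2+q_3)\big)^{-1},\qquad g=\frac8{4+|q_2+q_3|^2}.
\]
If $U_k$ has eigenvalues $e^{\pm i\alpha}$, then $|q_k|=\tan(\alpha/2)$, and $\alpha$ has density $(2/\pi)\sin^2\alpha$ on $[0,\pi]$. So $q_k$ has the isotropic density $4\pi^{-2}(1+|q|^2)^{-3}$, whose Fourier transform at wave number $s$ is $(1+s)e^{-s}$. Using
\[
\frac1{4+r^2}=\int_0^\infty s\,e^{-2s}\,\frac{\sin sr}{sr}\,ds,
\]
we obtain
\[
\bar g=8\int_0^\infty s(1+s)^2e^{-4s}\,ds=\frac{19}{16}.
\]

There are five trails. The direct one has weight $1/4$, and the two which use one loop have weight $1/8$ each. For each of the two which use both loops,
\[
A=\frac12\begin{pmatrix}1&-1&1\\1&1&-1\\1&1&1\end{pmatrix},\qquad
\Omega_{\rm C}(A)=\frac1{16},\qquad\Delta(A)=\frac1{16},\qquad\Omega(A)=\frac3{64}.
\]
Theorem \ref{T1} gives $2(\frac14+\frac14+\frac3{32})=\frac{19}{16}$, in agreement with the integral. The weights (\ref{OC}) give $\frac54$.

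The Green function is affected in the same way. Close the graph with an edge $e$ from output 4 to input 1, and a chain of three edges from output 1 to input 4. The coefficient of $z^6$ in $\Tr\overline{G(e,e;z)}$ is then $-3/32$ by Theorem \ref{T1}, whereas (\ref{OC}) gives $-1/8$.

\end{document}
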